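\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper,textwidth=14.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\te}{\mathcal{T}_{\epsilon}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\Ys}{Y^{\ast}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
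\newtheorem{example}{Example}

\title{Homogenization of slow reactive transport in an evolving micro-domain: necessary and sufficient conditions and optimal error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reaction-diffusion-advection equation with diffusion of order $\e^2$ and nonlinear bulk and surface reactions in an evolving perforated domain. Gahn, Neuss-Radu and Pop derived a two-scale limit model under smoothness and shift conditions on the deformation and the data. For deformations that are only uniformly bi-Lipschitz, we determine exactly when this model is valid: the pore space has to converge in the two-scale sense, the total surface area has to converge, and the velocity has to converge weakly cell by cell. We also prove an error estimate in the energy norm which needs no further regularity in time or in the micro-variable. For data that are Lipschitz in the macro-variable, the error is of exact order $\sqrt{\e}$, unless a flux condition holds at the outer boundary, in which case it is $O(\e)$. The bound $O(\sqrt\e)$ extends to a class of evolutions driven by the solution.
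\end{abstract}

\section{Introduction}

This paper is concerned with reactive transport in a porous medium whose pore space changes in time, for instance through the growth of mineral layers or biofilms. The pore size $\e$ is much smaller than the size of the medium. One therefore looks for a macroscopic model, for the conditions under which it is correct, and for its error.

We treat the regime in which diffusion is of order $\e^2$, and advection and surface reaction are of order $\e$. The pore space is the image of a periodically perforated domain under a deformation $S_\e(t,\cdot)$. In this setting Gahn, Neuss-Radu and Pop \cite{GNP} derived a macroscopic model which consists of one periodic problem on an evolving cell for each macroscopic point. Their theorem requires that $S_\e$ and $J_\e=\det\nabla S_\e$ are of class $C^1$ with $|\nabla J_\e|\leq C/\e$, and that the scaled first derivatives of $S_\e$ converge strongly in the two-scale sense. It also requires estimates for the shifts of $J_\e$, of $\nabla J_\e$, of the velocities and of the initial values. The convergence holds in $L^p$, $p<2$, with respect to the macro-variable, and no rate is given. Most of these hypotheses concern the parametrization and not the medium. Our aim is to replace them by conditions on the medium which are necessary and sufficient, and to find the exact order of the error.

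The starting point is that, in a time of order one, the solute travels only over a few cells. We therefore unfold the solution onto the whole perforated space instead of a single cell. Homogenization then becomes a question of continuous dependence on the data near the origin, and no compactness in the macro-variable has to be proved. With suitable test functions, all coefficients produced by the deformation are weakly continuous, except for the surface element. This is the origin of the condition on the area. For the error estimate, the main difficulty is to compare two equations with different, merely bounded, Jacobians inside the time-derivative. We resolve it by a trilinear estimate whose proof uses martingale inequalities.

Concerning earlier rigorous results, the transformation to a fixed periodic domain goes back to \cite{Peter}, and its compatibility with strongly two-scale convergent deformations was studied in \cite{Wiedemann}. For slow diffusion in a fixed geometry, strong two-scale convergence was proved in \cite{MRT} and error estimates in \cite{Reichelt,MR}. In particular, \cite{MR} gives the upper bound $\sqrt\e$ for a coupled system in a fixed perforated domain, with linear boundary terms and bounded $H^1$ initial values. Corrector estimates for a linear two-phase model with prescribed smooth evolution are given in \cite{EM}. Spherical grains whose radii depend on the solution were treated in \cite{GP,WP,GPPW} for diffusion of order one. Recently, Eden \cite{Eden} homogenized a problem with shape-changing membranes, locally in time and without a rate; there the slow diffusion takes place in disconnected inclusions. That a rough boundary multiplies a Robin term by a factor is known from domain perturbation \cite{DD,AB}. The sources of the analytical tools are indicated where they are used.

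Section \ref{sec:model} contains the model and the assumptions. In Section \ref{sec:apriori} we prove localized \textit{a priori} estimates and the stability with respect to the deformation. Section \ref{sec:compact} describes the possible limits. The main theorems are stated and proved in Section \ref{sec:macro}, and Section \ref{sec:concl} concludes.

\subsection{Original contributions}

Assuming only uniform bi-Lipschitz bounds for the deformation, we obtain:
\begin{enumerate}[label=-]
\item Three conditions which together are necessary and sufficient for the validity of the macroscopic model, see Theorem \ref{thm:iff}. They do not involve the parametrization. They follow already if the model predicts the total mass correctly for all (space-dependent) kinetics, and they imply strong $L^2$-convergence uniformly in time;
\item A description of the limit when no convergence of the data is assumed, see Corollary \ref{cor:young}, and a version of the theorem of \cite{GNP} without shift conditions, see Corollary \ref{cor:ref};
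\item The Lipschitz dependence of the solution, in the energy norm, on the first derivatives of the deformation, for initial values in $L^2$, see Proposition \ref{prop:stab};
\item An error estimate that is pointwise in the macro-variable, a matching lower bound, and a criterion that decides between the orders $\sqrt\e$ and $\e$, see Theorem \ref{thm:rate};
\item The rate $\sqrt\e$ for a class of solution-dependent evolutions, see Theorem \ref{thm:free}.
\end{enumerate}

\section{The microscopic model}\label{sec:model}

Let $n\geq2$ and $Y=(0,1)^n$. A \emph{box} is a product of open intervals with endpoints in $\Z\cup\{\pm\infty\}$. Let $E\subset\R^n$ be a connected, $\Z^n$-periodic open set with Lipschitz boundary and $\Hn(\partial E\cap\partial Y)=0$, such that $E\cap B$ is a Lipschitz domain for every bounded box $B$. We put $\Ys=E\cap Y$, $\Gamma=\partial E\cap Y$, and call $\Ys_k=\Ys+k$, $k\in\Z^n$, a \emph{cell}. For a bounded box $\Omega$ and $\e^{-1}\in\N$, let $\Omega_\e=\Omega\cap\e E$ and $\Gamma_\e=\Omega\cap\e\partial E$.

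The evolving pore space and its wall are $\Omega_\e(t)=S_\e(t,\Omega_\e)$ and $\Gamma_\e(t)=S_\e(t,\Gamma_\e)$. With $\nu$ the outer normal and $V_\e$ the normal velocity, \textbf{Problem P} reads
\begin{align*}
\partial_t\tu_\e-\nabla\cdot(\e^2D\nabla\tu_\e-\e\tq_\e\tu_\e)&=f(t,x,\tfrac x\e,\tu_\e)&&\text{in }\Omega_\e(t),\\
(\e^2D\nabla\tu_\e-\e\tq_\e\tu_\e)\cdot\nu+V_\e\tu_\e&=\e g(t,x,\tfrac x\e,\tu_\e)&&\text{on }\Gamma_\e(t),
\end{align*}
with zero flux on the rest of the boundary and $\tu_\e(0)=\tu_\e^0$. For $\e\tq_\e\cdot\nu=V_\e$ this is the boundary condition of \cite{GNP}. As there, a weak solution is square integrable together with its gradient and satisfies
\begin{multline}\label{eq:euler}
\int_0^T\!\!\int_{\Omega_\e(t)}\Big[-\tu_\e\partial_t\phi+(\e^2D\nabla\tu_\e-\e\tq_\e\tu_\e)\cdot\nabla\phi-f(\tu_\e)\phi\Big]\\
=\e\int_0^T\!\!\int_{\Gamma_\e(t)}g(\tu_\e)\phi+\int_{\Omega_\e(0)}\tu_\e^0\phi(0)
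\end{multline}
for all $\phi\in C_c^1([0,T)\times\R^n)$. We often omit the first arguments of $f$ and $g$.

With a fixed $\Lambda\geq1$, we make the following \textbf{assumptions}:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The map $S_\e:[0,T]\times\overline{\Omega_\e}\to\R^n$ satisfies $\det\nabla S_\e>0$ almost everywhere and
\begin{gather*}
\Lambda^{-1}|x-x'|\leq|S_\e(t,x)-S_\e(t,x')|\leq\Lambda|x-x'|,\\
|S_\e(t,x)-S_\e(s,x)|\leq\Lambda\e|t-s|,\qquad|S_\e(t,x)-x|\leq\Lambda\e.
\end{gather*}
\item\label{A2} $D\in\R^{n\times n}$ is symmetric and positive definite, $|\tq_\e|\leq\Lambda$, and $\tu_\e^0$ is bounded in $L^2$.
\item\label{A3} The kinetics $f(t,x,y,u)$ and $g(t,x,y,u)$ are measurable in $t$, continuous in $(x,y,u)\in\R^{2n+1}$, $Y$-periodic in $y$ and uniformly Lipschitz in $u$. Moreover, $|f(t,x,y,0)|+|g(t,x,y,0)|\leq\gamma(t)$ with $\gamma\in L^2(0,T)$.
\item\label{A4} The macroscopic data $S_0(t,x,y)$, $\tq_0(t,x,y)$ and $\tu^0(x,y)$ are measurable, and $S_0-y$, $\tq_0$, $\tu^0$ are $Y$-periodic in $y$. For every $x\in\overline\Omega$, the map $S_0(\cdot,x,\cdot)$ satisfies \ref{A1} with $\e=1$ on $[0,T]\times\overline E$. Further, $|\tq_0|\leq\Lambda$ and $\tu^0\in L^2(\Omega\times Y)$.
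\end{enumerate}
No relation between the microscopic and the macroscopic data is assumed so far. We write $\chi_\e$ and $\chi_0$ for the characteristic functions of $\Omega_\e(t)$ and $S_0(t,x,E)$. Functions with a tilde, and their gradients, are set to zero outside the pore space, and macroscopic functions are set to zero for $x\notin\overline\Omega$. Constants $C,c>0$ are independent of $\e$, of the cells and of the boxes, and they remain valid if $T$ is decreased.

Let $Y(t,x)=S_0(t,x,\Ys)$ and $\Gamma(t,x)=S_0(t,x,\Gamma)$. The macroscopic model of \cite{GNP}, \textbf{Problem P$_M$}, is to find for each $x$ a $Y$-periodic function $\tu_0(\cdot,x,\cdot)$ with $\tu_0(0)=\tu^0$ and
\begin{align*}
\partial_t\tu_0-\nabla_y\cdot(D\nabla_y\tu_0-\tq_0\tu_0)&=f(t,x,y,\tu_0)&&\text{in }S_0(t,x,E),\\
(D\nabla_y\tu_0-\tq_0\tu_0)\cdot\nu+V_0\tu_0&=g(t,x,y,\tu_0)&&\text{on }S_0(t,x,\partial E),
\end{align*}
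in the sense of \eqref{eq:euler} with $\e=1$.

We bring both problems into a common form. Put $x_\e=\e[x/\e]$ and
\[
\te v(t,x,y):=v(t,x_\e+\e y),\qquad v_\e^x:=\te v_\e(\cdot,x,\cdot),\qquad v_0^x:=v_0(\cdot,x,\cdot).
\]
This is the unfolding operator \cite{CDDGZ}, except that $y$ is not restricted to $Y$. For the deformation we use instead $S_\e^x(t,y):=\e^{-1}(S_\e(t,x_\e+\e y)-x_\e)$. Then $\tu_\e^x$ and $\tu_0^x$ both satisfy \eqref{eq:euler} with $\e=1$ on a domain $S(t,U)$ with wall $S(t,\Gamma_U)$, where
\[
U=E\cap B,\qquad\Gamma_U=\partial E\cap B.
\]
In the first case $S=S_\e^x$ and $B=B_\e^x:=\e^{-1}(\Omega-x_\e)$. In the second, $S=S_0^x$ and $B=\R^n$. The measures $d\Hn dt$ on these walls are denoted by $\sigma_\e^x$ and $\sigma_0^x$.

Dropping the tilde will always mean composition with the deformation, as in $u=\tu\circ S$ and $q=\tq\circ S$. This substitution leads to \textbf{Problem P$_T$}:
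\begin{equation}\label{eq:ref}
\int_0^T\!\!\int_U\Big[-Ju\,\partial_t\phi+(A\nabla u-bu)\cdot\nabla\phi-Jf(u)\phi\Big]
=\int_0^T\!\!\int_{\Gamma_U}\kappa g(u)\phi+\int_UJ(0)u^0\phi(0).
\end{equation}
Here $\kappa$ is the tangential Jacobian of $S(t,\cdot)$ on $\Gamma_U$, and
\begin{equation}\label{eq:coeff}
J=\det\nabla S,\qquad A=J\nabla S^{-1}D\nabla S^{-T},\qquad b=J\nabla S^{-1}(q-\partial_tS).
\end{equation}
The two weak forms are equivalent: by density, both may be posed for Lipschitz test functions with bounded support, and this class is preserved by $S$.

\begin{definition}
Coefficients $(J,A,b,\kappa)$ are \emph{admissible} if they are bounded, $J$ and $A$ are uniformly positive, and $t\mapsto J(t)\in W^{1,1}(\Ys_k)'$ is Lipschitz on $[0,T]$ for every cell of $U$, all with fixed constants. A \emph{solution on $U$} is a function $u$ which belongs to $L^2((0,T),H^1(U\cap B'))$ for all bounded boxes $B'$, whose norms on $\Ys_k$ grow at most polynomially in $k$, and which satisfies \eqref{eq:ref} for all $\phi\in H^1((0,T),H^1(U))$ with bounded support and $\phi(T)=0$.
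\end{definition}

The case $S'=0$ of the next lemma shows that the coefficients \eqref{eq:coeff} are admissible.

\begin{lemma}\label{lem:jac}
Let $S,S':[0,T]\times\overline{\Ys}\to\R^n$ have Lipschitz constants at most $C$. Then $\mu=\det\nabla S-\det\nabla S'$ satisfies, for $s<t$,
\[
\|\mu(t)-\mu(s)\|_{W^{1,1}(\Ys)'}\leq C\int_s^t\|\nabla(S-S')\|_{L^\infty(\Ys)}+\|\partial_t(S-S')\|_{L^\infty(\Ys)}\,dr.
\]
\end{lemma}
\begin{proof}
Subtract the spatial means from $S$ and $S'$, extend in $y$ by Stein's operator \cite{Stein}, which is bounded on $L^\infty$ and $W^{1,\infty}$, and mollify in $y$. For the resulting maps, the Piola identity gives $\partial_t\det\nabla S=\nabla\cdot((\cof\nabla S)^T\partial_tS)$. Test the difference of the two identities with $\psi\in W^{1,1}(\Ys)$, integrate by parts, and use $\|\psi\|_{L^1(\partial\Ys)}\leq C\|\psi\|_{W^{1,1}(\Ys)}$. This proves the estimate for the mollified maps. At each time their gradients converge boundedly almost everywhere, and the claim follows.
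\end{proof}

By the Hahn--Banach theorem, every bounded functional on $L^1((0,T),W^{1,1}(\Ys_k))$ has the form $\psi\mapsto\iint(\alpha\psi+\beta\cdot\nabla\psi)$ with bounded $\alpha,\beta$. This applies to the time-derivative $\dot J$ and to surface integrals with bounded weights. Hence, after writing differences of $f$ and $g$ by means of bounded difference quotients, every equation we need is of the linear form
\begin{gather}
\partial_t(Jw)+\cA w=F=\sum_kF_k,\qquad F_k\in L^2((0,T),H^1(\Ys_k)'),\label{eq:lin}\\
\langle\cA w,\phi\rangle=\int_U\big[A\nabla w\cdot\nabla\phi+w\,b_1\cdot\nabla\phi+\phi\,b_2\cdot\nabla w+\alpha w\phi\big],\notag
\end{gather}
with bounded $b_1,b_2,\alpha$.

\begin{proposition}\label{prop:exist}
Problems P and P$_M$ have unique weak solutions. Every solution of \eqref{eq:lin} on $U$ is continuous in time with values in each $L^2(\Ys_k)$, and
\begin{equation}\label{eq:cacc}
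\frac d{dt}\int_UJ\theta^2w^2+c\int_U\theta^2|\nabla w|^2\leq C\int_U(\theta^2+|\nabla\theta|^2)w^2+2\langle F,\theta^2w\rangle
\end{equation}
for Lipschitz functions $\theta(y)$ with bounded support. If $w\in L^2((0,T),H^1(U))$ and only finitely many $F_k$ are nonzero, then $\theta$ may be any bounded Lipschitz function.
\end{proposition}
\begin{proof}
The argument is standard, compare \cite[Chapter III]{Showalter}, but we need one of its steps later. Let $V$ be $H^1(U)$ or $H^1_\per(\Ys)$, and let $v\in L^2((0,T),V)$ with $\partial_t(Jv)\in L^2((0,T),V')$. Reflect $v$ and $J$ evenly at $T$, and put $v_h(t)=h^{-1}\int_t^{t+h}v$. The representation of $\dot J$ and dominated convergence give, as $h\to0$,
\begin{equation}\label{eq:steklov}
J\partial_tv_h=(\partial_t(Jv))_h-\frac{J(\cdot+h)-J}h\,v(\cdot+h)\ \to\ \partial_t(Jv)-\dot Jv\quad\text{in }L^2((0,T),V').
\end{equation}
We have $\frac d{dt}\int Jv_h^2=2\int Jv_h\partial_tv_h+\langle\dot J,v_h^2\rangle$, and the same identity holds for $v_h-v_{h'}$. So $v_h$ converges in $C([0,T],L^2)$, and
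\[
\frac d{dt}\int Jv^2=2\langle\partial_t(Jv),v\rangle-\langle\dot J,v^2\rangle.
\]
With $v=\theta w$, Young's inequality yields \eqref{eq:cacc}. The case $\theta=1$ and the Galerkin method give a unique solution of \eqref{eq:lin} in $L^2((0,T),V)$ for $F\in L^2((0,T),V')$ and $w(0)\in L^2$. Because of the trace inequality
\begin{equation}\label{eq:trace}
\|v\|_{L^2(\Gamma)}^2\leq C\|v\|_{L^2(\Ys)}\|v\|_{H^1(\Ys)},
\end{equation}
the Picard iteration for $f$ and $g$ is a contraction in the energy norm on time intervals of a fixed small length. This solves the nonlinear problems, and the construction is measurable in $x$. A solution for $V=H^1_\per(\Ys)$ is a solution on $E$, as one sees by summing the translates of a test function.
\end{proof}

\section{\textit{A priori} estimates}\label{sec:apriori}

All estimates are made cell by cell, in the norms
\begin{align*}
\|v\|_{\cE_k}&:=\|v\|_{C([0,T],L^2(\Ys_k))}+\|v\|_{L^2((0,T),H^1(\Ys_k))},\\
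\|v\|_{\cW_k(J)}&:=\|v\|_{\cE_k}+\|\partial_t(Jv)\|_{L^2((0,T),H^{-1}(\Ys_k))}+\Big(\int_0^T\!\!\int_0^T\frac{\|v(t)-v(s)\|^2_{L^2(\Ys_k)}}{|t-s|^2}\,ds\,dt\Big)^{\frac12}.
\end{align*}
We write $\cE=\cE_0$. The next proof uses exponential weights as in \cite{Davies}, and the Hilbert transform in time in the spirit of \cite{Kaplan}.

\begin{lemma}\label{lem:gauss}
Every solution of \eqref{eq:lin} on $U$ satisfies
\[
\|w\|_{\cW_k(J)}\leq C\sum_le^{-c|k-l|^2}a_l,\qquad a_l:=\|w(0)\|_{L^2(\Ys_l)}+\|F_l\|_{L^2((0,T),H^1(\Ys_l)')}.
\]
\end{lemma}
\begin{proof}
First let $w\in L^2((0,T),H^1(U))$ have data in the cell $l$ only. Put $R=\dist(\Ys_k,\Ys_l)$ and $\theta=\exp(\lambda\min\{\dist(\cdot,\Ys_l),R\})$ with $\lambda\geq0$. Then \eqref{eq:cacc} and Gronwall's inequality give $e^{\lambda R}\|w\|_{\cE_k}\leq Ce^{C\lambda^2}a_l$. The choice $\lambda=R/(2C)$ proves the bound for $\|w\|_{\cE_k}$. By superposition it holds for data in finitely many cells.

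For general $w$, let $\theta$ be a cut-off function for $(-R,R)^n$ which equals one on $(1-R,R-1)^n$. Then $\theta w$ solves \eqref{eq:lin} with the right-hand side
\begin{equation}\label{eq:cut}
\phi\mapsto\langle F,\theta\phi\rangle+\int_U\big[wA\nabla\theta\cdot\nabla\phi-\phi\,(A\nabla w+(b_1-b_2)w)\cdot\nabla\theta\big].
\end{equation}
The additional data are located at distance at least $R-1$ from the origin and grow polynomially in $R$. Their contribution vanishes as $R\to\infty$.

The bound for $\partial_t(Jw)$ follows from the equation. For the double integral put $v=\theta w$, where now $\theta=1$ on $\Ys_k$ and $\theta=0$ outside the adjacent cells. Writing $\delta v=v(t)-v(s)$, we have
\[
\tfrac12(J(t)+J(s))\,|\delta v|^2=\delta(Jv)\,\delta v-\tfrac12\,\delta J\;\delta(v^2).
\]
Express $\delta(Jv)$ and $\delta J$ as integrals of the time-derivatives. For $\eta>0$, Fubini's theorem gives
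\begin{equation}\label{eq:half}
c\iint_{s<t}\frac{\|\delta v\|_{L^2(U)}^2}{(t-s+\eta)^2}\leq\int_0^T\langle\partial_t(Jv),K_\eta v\rangle-\tfrac12\langle\dot J,K_\eta(v^2)\rangle\,dr,
\end{equation}
where
\begin{align*}
K_\eta v(r)&:=\int_0^r\!\!\int_r^T\frac{v(t)-v(s)}{(t-s+\eta)^2}\,dt\,ds\\
&=\int_0^T\frac{\operatorname{sgn}(t-r)}{|t-r|+\eta}\,v(t)\,dt-\int_r^T\frac{v(t)}{t+\eta}\,dt+\int_0^r\frac{v(s)}{T-s+\eta}\,ds.
\end{align*}
The first kernel differs from the truncated Hilbert kernel by a function whose $L^1(\R)$-norm does not depend on $\eta$. By the inequalities of M.~Riesz and Hardy, $K_\eta$ is bounded on $L^p(0,T)$ for $1<p<\infty$, uniformly in $\eta$ and $T$. It commutes with $\nabla$. For the first term in \eqref{eq:half} we use $p=2$. For the second, the energy norm controls $v$ in $L^{2+4/n}$ in space and time, hence $v^2$ and $\nabla(v^2)$ in $L^p$ with $p=\frac{n+2}{n+1}>1$. Letting $\eta\to0$ finishes the proof.
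\end{proof}

Applied to a solution of Problem P$_T$, the lemma gives
\begin{equation}\label{eq:apriori}
\|u\|_{\cW_k(J)}\leq C\Big(1+\sum_le^{-c|k-l|^2}\|u^0\|_{L^2(\Ys_l)}\Big).
\end{equation}
Applied to a difference, it shows that \emph{solutions on $U$ are unique}, also for unbounded $U$. Finally, let $u,u'$ be solutions on $U,U'\supset\Ys$, with initial values of norm at most $L$ in each cell. If the domains and all data coincide in $(-R,R)^n$, then \eqref{eq:cut} for $w=u-u'$ and \eqref{eq:apriori} yield
\begin{equation}\label{eq:local}
\|u-u'\|_{\cE}\leq C(1+L)e^{-cR^2}.
\end{equation}

\subsection{Estimates for two different deformations}

The difference of two equations contains the term $\partial_t((J-J')u')$. Since $J/J'$ need not be a multiplier of $H^1$, this term cannot be treated as a right-hand side in \eqref{eq:lin}. We estimate it by duality. For $\mu=J-J'$ put
\[
|\mu|_k:=\sup_t\|\mu(t)\|_{L^\infty(\Ys_k)}+\|\dot\mu\|_{L^3((0,T),W^{1,1}(\Ys_k)')}.
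\]
The finite exponent $3$ will be useful in Section \ref{sec:free}. The idea of using martingales adapted to a rough weight comes from harmonic analysis, see \cite{CJS}.

\begin{lemma}\label{lem:tri}
Let $J,J'$ be admissible, $\mu=J-J'$ and $0<\tau\leq T$. Assume that $\|v\|_{\cW_0(J')}\leq1$ and $\|z\|_{\cW_0(J)}\leq1$ on the time interval $(0,\tau)$. Reflect all functions evenly at $\tau$, and put $h_j=4^{-j}\tau$ and $z_j(t)=h_j^{-1}\int_t^{t+h_j}z$. Then
\[
\sup_{N\in\N}\Big|\int_0^\tau\!\!\int_{\Ys}\mu\,v\,\partial_tz_N\Big|\leq C|\mu|_0.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Reduction to the endpoints.} Define $v_j$ in the same way as $z_j$, and let $\|\cdot\|$ be the norm of $L^2((0,\tau)\times\Ys)$. By Jensen's inequality,
\[
\|v-v_j\|^2+\|v(\cdot+h_j)-v_j\|^2\leq\frac C{h_j}\iint_{|t-s|<h_j}\|v(t)-v(s)\|_{L^2(\Ys)}^2.
\]
Since $h_j\partial_tv_j=v(\cdot+h_j)-v$ and $\sum_{h_j>r}h_j^{-2}\leq Cr^{-2}$, it follows that
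\begin{equation}\label{eq:besov}
\sum_{j\geq0}\big(h_j^{-1}\|v-v_j\|^2+h_j\|\partial_tv_j\|^2\big)\leq C,
\end{equation}
and likewise for $z$. With $P_N:=\sum_{j<N}v_j(z_{j+1}-z_j)$, telescoping gives
\[
v\,\partial_tz_N=\partial_tP_N+(v-v_N)\partial_tz_N+v_0\partial_tz_0+\sum_{j<N}\big[(v_{j+1}-v_j)\partial_tz_{j+1}-(z_{j+1}-z_j)\partial_tv_j\big].
\]
By \eqref{eq:besov} and $\|v_0\|\leq\sqrt\tau$, everything after the first term on the right is bounded in $L^1((0,\tau)\times\Ys)$, uniformly in $N$. For the first term,
\[
\int_0^\tau\!\!\int_{\Ys}\mu\,\partial_tP_N=\Big[\int_{\Ys}\mu P_N\Big]_0^\tau-\int_0^\tau\langle\dot\mu,P_N\rangle.
\]
Summation by parts shows that
\[
\nabla P_N=v_N\nabla z_N-v_0\nabla z_0+\sum_{j<N}\big[(z_{j+1}-z_j)\nabla v_j-(v_{j+1}-v_j)\nabla z_{j+1}\big].
\]
By interpolation between \eqref{eq:besov} and $L^\infty((0,\tau),L^2)$, the differences $v_{j+1}-v_j$ and $z_{j+1}-z_j$ have norm at most $Ch_j^{1/6}$ in $L^6((0,\tau),L^2)$. Hence $P_N$ is bounded in $L^{3/2}((0,\tau),W^{1,1}(\Ys))$. It remains to bound $P_N(t_0)$ in $L^1(\Ys)$ for $t_0\in\{0,\tau\}$.

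\emph{Step 2: Comparison with martingales.} The domain $\Ys$ is a finite union of bi-Lipschitz images of the unit cube. We change variables and absorb the time-independent Jacobian into $J$ and $J'$. Thus we may work on the unit cube. There $|\frac d{dt}\int J'\zeta|\leq C\|\zeta\|_{W^{1,1}}$ for test functions $\zeta$, and $\partial_t(J'v)=\nabla\cdot G$, where
\[
\varrho(t):=\|v(t)\|_{H^1}+\|G(t)\|_{L^2}\quad\text{is bounded in }L^2(0,2\tau).
\]
Let $\mathcal F_j$ be the partition into dyadic cubes of side $\ell_j=2^{-j}\ell_0$, where $\ell_0\leq1$ is chosen such that $\ell_j^2$ is comparable to $h_j$. Let $M_j$ be the conditional expectation of $v(t_0)$ given $\mathcal F_j$, with respect to the measure $J'(t_0)\,dy$. Then $M_j\to v(t_0)$ in $L^2$ and $\sum_j\|M_{j+1}-M_j\|_{L^2}^2\leq C$. We claim that
\begin{equation}\label{eq:mart}
\sum_j\|v_j(t_0)-M_j\|_{L^2}^2\leq C.
\end{equation}

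For $K\in\mathcal F_j$ let $\zeta_K\in C_c^\infty(K)$ be a rescaled copy of a fixed nonnegative bump function of height one. Let $m_j(t)$ be the function which equals $\int J'(t)v(t)\zeta_K\big/\int J'(t)\zeta_K$ on each $K\in\mathcal F_j$. The Poincar\'e inequality and the quotient rule give
\[
\|v(t)-m_j(t)\|_{L^2}\leq C\ell_j\varrho(t),\qquad\|\partial_tm_j(t)\|_{L^2}\leq C\ell_j^{-1}\varrho(t).
\]
Therefore $\|v_j(t_0)-m_j(t_0)\|_{L^2}\leq Ch_j^{-1/2}\int_{t_0}^{t_0+h_j}\varrho$, which is square summable by Hardy's inequality. Next, insert $v(t_0)=M_j+\sum_{i\geq j}(M_{i+1}-M_i)$ into the definition of $m_j(t_0)$. On a cube of $\mathcal F_i$, the function $J'(t_0)(M_{i+1}-M_i)$ has mean zero and $\zeta_K$ oscillates by at most $C2^{j-i}$. Thus
\[
\|m_j(t_0)-M_j\|_{L^2}\leq C\sum_{i\geq j}2^{j-i}\|M_{i+1}-M_i\|_{L^2},
\]
which is square summable as well. This proves \eqref{eq:mart}. The same argument applies to $z$, with a martingale $Z_j$ for the measure $J(t_0)\,dy$.

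\emph{Step 3: The endpoint terms.} At time $t_0$ write $v_j=M_j+\xi_j$ and $z_j=Z_j+\eta_j$. Then
\[
P_N(t_0)=X_N+\sum_{j<N}\big[\xi_j(z_{j+1}-z_j)-\eta_{j+1}(M_{j+1}-M_j)\big]+M_N\eta_N-M_0\eta_0,
\]
where $X_N=\sum_{j<N}M_j(Z_{j+1}-Z_j)$. By Step 2 and the Cauchy--Schwarz inequality, $P_N(t_0)-X_N$ is bounded in $L^1$. Since $M_j$ is $\mathcal F_j$-measurable, $X_N$ is a martingale for $J(t_0)\,dy$. Davis' inequality \cite{Davis} bounds the $L^1$-norm of a martingale starting at zero by a universal multiple of the $L^1$-norm of its square function. All measures involved are comparable to the Lebesgue measure, so
\[
\|X_N\|_{L^1}\leq C\Big\|\sup_j|M_j|\Big\|_{L^2}\Big(\sum_j\|Z_{j+1}-Z_j\|_{L^2}^2\Big)^{\frac12}\leq C,
\]
where the last step is Doob's maximal inequality for $M_j$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $U\supset\Ys$ be bounded. Let $u,u'$ be solutions on $U$ with the same kinetics and with admissible coefficients $(J,A,b,\kappa)$ and $(J',A',b',\kappa')$. If $\|u'(0)\|_{L^2(\Ys_k)}\leq L$ for all $k$, then
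\[
\|u-u'\|_{\cE}\leq C(1+L)\sum_ke^{-c|k|^2}\delta_k,
\]
where, with all norms taken over the cell $k$,
\[
\delta_k:=|J-J'|_k+\|A-A'\|_{L^\infty}+\|b-b'\|_{L^3((0,T),L^\infty)}+\|\kappa-\kappa'\|_{L^\infty}+\|u(0)-u'(0)\|_{L^2}.
\]
\end{proposition}
\begin{proof}
Put $w=u-u'$ and $\mu=J-J'$. Let $\cA$ be the operator formed with $A$, $b$ and the linear terms representing $J(f(u)-f(u'))$ and $\kappa(g(u)-g(u'))$. For $\tau\leq T$ and $\phi\in H^1((0,\tau),H^1(U))$, subtracting the equations gives
\begin{multline}\label{eq:diff}
\Big[\int_UJw\phi\Big]_0^\tau-\int_0^\tau\!\!\int_UJw\,\partial_t\phi+\int_0^\tau\langle\cA w,\phi\rangle\\
=\int_0^\tau\!\!\int_U\mu u'\partial_t\phi-\Big[\int_U\mu u'\phi\Big]_0^\tau+\int_0^\tau\langle F,\phi\rangle,
\end{multline}
with
\[
\langle F,\phi\rangle=\int_U\big[((A'-A)\nabla u'-(b'-b)u')\cdot\nabla\phi+\mu f(u')\phi\big]+\int_{\Gamma_U}(\kappa-\kappa')g(u')\phi.
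\]
By \eqref{eq:apriori}, $\|u'\|_{\cW_k(J')}\leq C(1+L)$, and the part of $F$ in the cell $k$ has norm at most $C(1+L)\delta_k$.

Take $z^\tau\in L^2(\Ys)$ and $G\in L^2((0,\tau),H^1(\Ys)')$ of norm at most one. Let $z$ solve
\[
-\partial_t(Jz)+\dot Jz+\cA^\ast z=G\quad\text{on }U,\qquad z(\tau)=z^\tau1_{\Ys}.
\]
After reversing time this is of the form \eqref{eq:lin}, so $\|z\|_{\cW_k(J)}\leq Ce^{-c|k|^2}$ by Lemma \ref{lem:gauss}. Choose $\phi=z_N$ in \eqref{eq:diff}. By Lemma \ref{lem:tri}, applied in every cell, the right-hand side is bounded by $C(1+L)\sum_ke^{-c|k|^2}\delta_k$. By \eqref{eq:steklov}, the left-hand side converges to
\[
\int_{\Ys}J(\tau)w(\tau)z^\tau-\int_UJ(0)w(0)z(0)+\int_0^\tau\langle G,w\rangle.
\]
The middle term obeys the same bound. Taking the supremum over $\tau$, $z^\tau$ and $G$ proves the claim.
\end{proof}

\section{Two-scale compactness results}\label{sec:compact}

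A sequence $v_\e$, bounded in $L^2((0,T)\times\R^n)$, converges to a $Y$-periodic function $v_0$ \emph{weakly (strongly) in the two-scale sense} if $\te v_\e\to v_0$ weakly (strongly) in $L^2((0,T)\times\R^n\times Y)$. We need a notion between these two.

\begin{definition}
The sequence $v_\e$ converges to $v_0$ \emph{cellwise} if, for every $\phi\in L^2((0,T)\times Y)$,
\[
\int_0^T\!\!\int_Y(\te v_\e-v_0)(t,x,y)\,\phi(t,y)\,dy\,dt\to0\quad\text{in measure with respect to }x\in\Omega.
\]
The same term is used for time-independent functions, and with $\Ys$ or $\Gamma$ in place of $Y$.
\end{definition}

\begin{remark}\label{rem:ae}
If $a_\e\to a_0$ in measure on $\Omega$, then $a_\e(\cdot+\e k)\to a_0$ in measure for each $k\in\Z^n$, by the continuity of translations. This also holds for functions with values in a separable Banach space. Now $v_\e^{x+\e k}(t,y)=v_\e^x(t,y+k)$. Hence strong two-scale convergence gives a subsequence with $v_\e^x\to v_0^x$ in $L^2_\loc([0,T]\times\R^n)$ for almost every $x$. Cellwise convergence gives the same after testing with a countable dense set of functions in each cell. In particular, it gives weak convergence along every further subsequence on which $v_\e^x$ is locally bounded in $L^2$.
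\end{remark}

To control the initial values, put
\[
N_\e(x)^2:=\int_{\R^n}(1+|y|)^{-2n}|\te\tu_\e^0(x,y)|^2\,dy.
\]
By \ref{A1}, \ref{A2} and \eqref{eq:apriori},
\begin{equation}\label{eq:N}
\|N_\e\|_{L^2(\R^n)}\leq C,\qquad\|u_\e^x\|_{\cW_k(J_\e^x)}\leq C(1+|k|)^n(1+N_\e(x)).
\end{equation}
In the next two propositions, $x\in\Omega$ is fixed and $\e\to0$ along a sequence on which $N_\e(x)$ is bounded. The boxes $B_\e^x$ then exhaust $\R^n$. The first proposition uses only that the coefficients are admissible.

\begin{proposition}\label{prop:compact}
A subsequence of $u_\e^x$ converges to a function $u$ of polynomial growth, weakly in $L^2((0,T),H^1(\Ys_k))$ and strongly in $L^2((0,T),H^\beta(\Ys_k))$, for all $k$ and $\beta<1$. In particular, the traces converge strongly in $L^2$. If, for all $k$, $u\in C([0,T],L^2(\Ys_k))$ and $u_\e^x(0)\to u(0)$ in $L^2(\Ys_k)$, then $u_\e^x\to u$ in $C([0,T],L^2(\Ys_k))$.
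\end{proposition}
\begin{proof}
By \eqref{eq:N}, $u_\e^x$ is bounded in $H^{1/2}((0,T),L^2)\cap L^2((0,T),H^1)$ on each cell. The first assertion follows by compact embedding and interpolation.

For the second, fix a cut-off function $\theta$ and $v\in C_c^\infty(\R^n)$. Applying \eqref{eq:cacc} to $u_\e^x-v$, we get for $s\leq t$
\[
\|\theta(u_\e^x(t)-v)\|_{L^2}^2\leq C\|\theta(u_\e^x(s)-v)\|_{L^2}^2+C(\theta,v)\int_s^t(1+\gamma^2).
\]
Let $t_\e\to t_0$. If $t_0=0$, take $s=0$. Otherwise take $s<t_0$ with $u_\e^x(s)\to u(s)$ in $L^2$ on each cell; along a subsequence, almost every $s$ has this property. Put $t=t_\e$, and let first $\e\to0$, then $s\to t_0$, and then $v\to u(t_0)$. This gives $\theta u_\e^x(t_\e)\to\theta u(t_0)$ in $L^2$, which is the uniform convergence.
\end{proof}

\begin{proposition}\label{prop:ident}
Along a subsequence, $S_\e^x$ converges locally uniformly to a map $S$ which satisfies \ref{A1} with $\e=1$ on $[0,T]\times\overline E$. Let $\chi$ be the characteristic function of $S(t,E)$, and let $\sigma$ be the measure $d\Hn dt$ on $S(t,\partial E)$. Then there are $\tq$, $\tu$ and a function $\rho$ with $1\leq\rho\leq C$ such that
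\begin{gather*}
\chi_\e^x\to\chi,\quad\tu_\e^x\to\tu\quad\text{in }L^2_\loc([0,T]\times\R^n),\\
\tq_\e^x\overset{\ast}{\rightharpoonup}\tq,\qquad\sigma_\e^x\overset{\ast}{\rightharpoonup}\rho\sigma,\qquad\tu_\e^x(0)\rightharpoonup\tu(0)\quad\text{in }L^2_\loc(\R^n).
\end{gather*}
The function $\tu$ is the solution on $S(t,E)$ with velocity $\tq$, kinetics $f(t,x,y,\cdot)$ and $\rho g(t,x,y,\cdot)$, and initial value $\tu(0)$. If $\tu_\e^x(0)$ converges strongly in $L^2_\loc$, then $\tu_\e^x\to\tu$ in $C([0,T],L^2_\loc(\R^n))$.
\end{proposition}
\begin{proof}
We omit the superscript $x$. The map $S$ is given by the Arzel\`a--Ascoli theorem, and $u$ by Proposition \ref{prop:compact}. Recall that all minors of the gradients of a uniformly convergent, uniformly Lipschitz sequence converge weakly-$\ast$ to the minors of the limit \cite[Chapter 8]{Dacorogna}. Thus $J_\e\overset{\ast}{\rightharpoonup}J$ and $\cof\nabla S_\e\overset{\ast}{\rightharpoonup}\cof\nabla S$, also at each fixed time. In a Lipschitz chart of $\partial E$, the density of $\kappa_\e\,d\Hn$ is the Euclidean norm of a vector of minors. By convexity, a weak-$\ast$ limit of $\kappa_\e$ has the form $(\rho\circ S)\kappa$ with $1\leq\rho\leq C$. We define $q$ and $u^0$ by the weak limits $J_\e q_\e\rightharpoonup Jq$ and $J_\e(0)u_\e(0)\rightharpoonup J(0)u^0$.

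Now fix $\phi\in C_c^1([0,T)\times\R^n)$ in the rescaled equation \eqref{eq:euler}, and change variables in the integrals without transforming the derivatives of $\phi$. For small $\e$ this gives
\begin{multline*}
\int_0^T\!\!\int_E\Big[-J_\e u_\e\,(\partial_t\phi)\circ S_\e+\big(D\cof(\nabla S_\e)\nabla u_\e-J_\e q_\e u_\e\big)\cdot(\nabla\phi)\circ S_\e\Big]\\
=\int_0^T\!\!\int_EJ_\e f(u_\e)\,\phi\circ S_\e+\int_0^T\!\!\int_{\partial E}\kappa_\e g(u_\e)\,\phi\circ S_\e+\int_E(J_\e u_\e\,\phi\circ S_\e)(0).
\end{multline*}
The factors containing $\phi$ converge uniformly, and $u_\e$, $f(u_\e)$, $g(u_\e)$ converge strongly. By the Piola identity, $\cof(\nabla S_\e)\nabla u_\e=\nabla\cdot(u_\e\cof\nabla S_\e)$. This expression converges to $\cof(\nabla S)\nabla u$ in distributions, and hence weakly in $L^2$ on each cell. So we can pass to the limit in every term, and $\tu=u\circ S^{-1}$ is the asserted solution. By Proposition \ref{prop:exist}, $u$ is continuous in time and $u(0)=u^0$. The three weak convergences follow by the same change of variables.

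For $\psi\in C_c([0,T]\times\R^n)$ and $m=1,2$ we have
\[
\iint\psi\,\tu_\e^m=\iint J_\e\,(\psi\circ S_\e)\,u_\e^m\to\iint\psi\,\tu^m.
\]
Hence $\tu_\e\to\tu$ strongly. Replacing $u_\e$ by $1$ gives $\chi_\e\to\chi$. The same computation without time integration shows that $\chi_\e(t_\e)\to\chi(t)$ if $t_\e\to t$, and that $\tu_\e(t_\e)\to\tu(t)$ if moreover $u_\e(t_\e)\to u(t)$. In the same way, $\tu_\e$ and $\tu$ are continuous in time with values in $L^2_\loc$.

Finally, let $\tu_\e(0)$ converge strongly. For continuous $v$, the local $L^2$-norms of $u_\e(0)-v\circ S_\e(0)$ are bounded by those of $\tu_\e(0)-\chi_\e(0)v$. Choosing $v$ close to $\tu(0)$, we find $u_\e(0)\to u(0)$ strongly. The last assertion now follows from Proposition \ref{prop:compact} and the preceding paragraph.
\end{proof}

This already identifies the limit when the data do not converge at all: the periodic cell problem is replaced by a stationary random problem in the whole space. Young measures on spaces of blow-ups were introduced in \cite{AM}.

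\begin{corollary}\label{cor:young}
Assume \ref{A1}--\ref{A3} and $|\tu_\e^0|\leq C$. Along a subsequence, $\tu_\e$ converges weakly in the two-scale sense to $\int\tu\,d\pi_x$. Here, for almost every $x\in\Omega$, $\pi_x$ is a probability measure on the tuples $(\chi,\rho\sigma,\tq,\tu(0),\tu)$ described in Proposition \ref{prop:ident}, and it is invariant under translations by $\Z^n$.
\end{corollary}
\begin{proof}
The tuples $\omega_\e(x)=(\chi_\e^x,\sigma_\e^x,\tq_\e^x,\tu_\e^x(0),\tu_\e^x)$ are measures with uniformly bounded mass over each cube $Y+k$. With the vague topology, such measures form a compact metrizable space. So a subsequence generates a Young measure $\pi_x$, that is, $\int_\Omega\Psi(x,\omega_\e(x))\,dx\to\int_\Omega\int\Psi(x,\omega)\,d\pi_x\,dx$ for bounded Carath\'eodory functions $\Psi$. The choice $\Psi(x,\omega)=\dist(\omega,\{\omega_\e(x):\e\leq1/m\})$, $m\in\N$, shows that $\pi_x$ is carried by the accumulation points of $\omega_\e(x)$. Proposition \ref{prop:ident} applies to these. The invariance holds because $\omega_\e(x+\e k)$ is the translate of $\omega_\e(x)$ by $k$. Functions $\Psi$ that are linear in $\tu$ give the two-scale limit.
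\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

We now characterize the media for which the limit is Problem P$_M$. The conditions are:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\chi_\e\to\chi_0$ weakly in the two-scale sense;
\item\label{C2} $\displaystyle\e\int_0^T\Hn(\Gamma_\e(t))\,dt\to\int_0^T\!\!\int_\Omega\Hn(\Gamma(t,x))\,dx\,dt$;
\item\label{C3} $\tq_\e\to\tq_0$ cellwise.
\end{enumerate}

\begin{theorem}\label{thm:iff}
Let $S_\e,\tq_\e,S_0,\tq_0$ and $D$ be as in \ref{A1}--\ref{A4}, and let $\tu_\e$ and $\tu_0$ denote the solutions of Problems P and P$_M$. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Conditions \ref{C1}--\ref{C3} hold.
\item For all $f,g$ as in \ref{A3} and all initial values with $\tu_\e^0\to\tu^0$ strongly in the two-scale sense,
\[
\te\tu_\e\to\tu_0\quad\text{in }L^2\big(\R^n,C([0,T],L^2(Y))\big).
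\]
\item For all $f,g$ as in \ref{A3} and zero initial values, the total mass at time $T$ converges:
\[
\int_{\Omega_\e(T)}\tu_\e(T)\,dx\to\int_\Omega\int_{Y(T,x)}\tu_0(T)\,dy\,dx.
\]
\end{enumerate}
Suppose that these statements hold and that $\tu_\e^0$ is only bounded in $L^2$. Then, for any $f,g$ as in \ref{A3} and $p\in[1,2)$, we have $\te\tu_\e\to\tu_0$ in $L^p(\Omega,L^2((0,T)\times Y))$ if and only if $\tu_\e^0\to\tu^0$ cellwise.
\end{theorem}

\begin{proof}
All limits are prescribed, so we may pass to subsequences freely. In Steps 1 and 2 we assume (i).

\emph{Step 1: The geometry of the blow-ups.} Since $\chi_\e$ and $\chi_0$ are characteristic functions, the convergence in \ref{C1} is strong. By Remark \ref{rem:ae}, we may assume that $\chi_\e^x\to\chi_0^x$ and $\tq_\e^x\overset{\ast}{\rightharpoonup}\tq_0^x$ for almost every $x$. Fix such an $x$, and apply Proposition \ref{prop:ident}, with zero initial values, to any subsequence. Then $\chi=\chi_0^x$. Comparing the supports of these functions gives $S(t,\overline E)=S_0^x(t,\overline E)$ for all $t$. By invariance of domain, also $S(t,\partial E)=S_0^x(t,\partial E)$. Thus every accumulation point of $\sigma_\e^x$ has the form $\rho\sigma_0^x$ with $\rho\geq1$.

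Choose $0\leq\theta\in C_c(\R^n)$ with $\sum_k\theta(\cdot-k)=1$. Put $a_\e(x)=\int\theta\,d\sigma_\e^x$ and $a_0(x)=\int\theta\,d\sigma_0^x$. We have just shown that $\liminf a_\e\geq a_0$ almost everywhere. On the other hand, by \ref{C2},
\[
\int_\Omega a_\e\,dx\leq\e\int_0^T\Hn(\Gamma_\e(t))\,dt\to\int_\Omega a_0\,dx.
\]
Hence $a_\e\to a_0$ in $L^1(\Omega)$. By Remark \ref{rem:ae}, along a subsequence $\int\theta(\cdot-k)\,d\sigma_\e^x\to\int\theta(\cdot-k)\,d\sigma_0^x$ for all $k$ and almost every $x$. This forces $\rho=1$.

\emph{Step 2: Proof of (ii) and of the last assertion.} Let $\tu_\e^0\to\tu^0$ cellwise, and choose the subsequence of Remark \ref{rem:ae} for the initial values as well. For almost every $x$, and along any subsequence on which $N_\e(x)$ is bounded, the limit $\tu$ of Proposition \ref{prop:ident} solves the same problem as $\tu_0^x$. Composing both with $S$ and using uniqueness on $E$, we get $\tu=\tu_0^x$.

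Let $\Delta_\e(x)$ be the norm of $\tu_\e^x-\tu_0^x$ in $L^2((0,T)\times Y)$. We have shown that $\Delta_\e1_{\{N_\e\leq M\}}\to0$ almost everywhere, for each $M$. Since $|\{N_\e>M\}|\leq CM^{-2}$, it follows that $\Delta_\e\to0$ in measure. By \eqref{eq:apriori} and \eqref{eq:N},
\begin{equation}\label{eq:major}
\|\tu_\e^x-\tu_0^x\|_{C([0,T],L^2(Y))}\leq C\big(1+N_\e(x)+\|\tu^0(x,\cdot)\|_{L^2(Y)}\big).
\end{equation}
So $\Delta_\e$ is bounded in $L^2(\Omega)$ and tends to zero in $L^p(\Omega)$ for $p<2$.

If the initial values converge strongly, the last part of Proposition \ref{prop:ident} shows that the left-hand side of \eqref{eq:major} tends to zero in measure. It vanishes for $\dist(x,\Omega)>C\e$. Moreover, $N_\e^2$ is equi-integrable, because it is bounded by a summable combination of translates of the $L^1$-convergent functions $\|\te\tu_\e^0(x,\cdot)\|_{L^2(Y)}^2$. Vitali's theorem gives (ii).

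Conversely, let $\Delta_\e\to0$ in $L^p(\Omega)$. Along a subsequence, $\tu_\e^x\to\tu_0^x$ in $L^2_\loc$ for almost every $x$. Every limit $\tu$ in Proposition \ref{prop:ident} then equals $\tu_0^x$, and by continuity in time $\tu(0)=\tu^0(x,\cdot)$. Restricting again to the sets $\{N_\e\leq M\}$, we obtain the cellwise convergence of the initial values.

\emph{Step 3: Necessity of \ref{C1} and \ref{C2}.} Clearly (ii) implies (iii). Assume (iii). Test functions that are constant in space give the mass balance
\[
\int_{\Omega_\e(T)}\tu_\e(T)=\int_0^T\!\!\int_{\Omega_\e(t)}f(\tu_\e)+\e\int_0^T\!\!\int_{\Gamma_\e(t)}g(\tu_\e),
\]
and its analogue for $\tu_0$. The choice $f=0$, $g=1$ yields \ref{C2}. The choice $g=0$, with arbitrary bounded continuous $f$ independent of $u$, yields \ref{C1}.

\emph{Step 4: The mass determines the solution.} Let $h(t,y)$ be continuous on $[0,T]\times\R^n$ and $Y$-periodic. Let $\tilde w_\e,\tilde w_0$ be the solutions for $f=h$, $g=0$ and zero initial values. We claim that
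\begin{equation}\label{eq:L1}
\te\tilde w_\e\to\tilde w_0\quad\text{in }L^1((0,T)\times\Omega\times Y).
\end{equation}
For $0<\delta<1$ choose a bounded, uniformly continuous, $Y$-periodic $\psi(t,x,y)$ with $\|\psi-\tilde w_0\|_{L^2((0,T)\times\Omega\times Y)}\leq\delta$. Let $\tu_\e,\tu_0$ be the solutions for
\[
f=h+\min\{|u-\psi|,1\},\qquad g=0,
\]
and zero initial values. Put $r_\e=\chi_\e\min\{|\tu_\e-\psi(t,x,\frac x\e)|,1\}$ and $r_0=\chi_0\min\{|\tu_0-\psi|,1\}$.

The difference $\tu_0-\tilde w_0$ solves the linear cell problem with source $r_0\leq|\tu_0-\tilde w_0|+|\tilde w_0-\psi|$. The energy estimate and Gronwall's inequality give $\|r_0\|_{L^2}\leq C\delta$. By (iii), \ref{C1} and the mass balance, $\|r_\e\|_{L^1}\to\|r_0\|_{L^1}\leq C\delta$. Since $0\leq r_\e\leq1$, the microscopic energy estimate gives $\|\tu_\e-\tilde w_\e\|_{L^2}^2\leq C\|r_\e\|_{L^2}^2\leq C\|r_\e\|_{L^1}$. Consequently
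\[
\limsup_{\e\to0}\iint\chi_\e\min\{|\tilde w_\e-\psi(t,x,\tfrac x\e)|,1\}\,dx\,dt\leq C\sqrt\delta.
\]
We unfold, use the strong convergence of $\te\chi_\e$, and let $\delta\to0$. Then $\te\tilde w_\e\to\tilde w_0$ in measure. This sequence is bounded in $L^2$, so \eqref{eq:L1} follows.

\emph{Step 5: Necessity of \ref{C3}.} Let $h$ range over a countable dense set. As in Remark \ref{rem:ae}, we may assume that $\chi_\e^x\to\chi_0^x$ and $\tilde w_\e^x\to\tilde w_0^x$ in $L^1_\loc$ for all these $h$ and almost every $x$. Fix such an $x$, and let $\tq$ be a weak-$\ast$ accumulation point of $\tq_\e^x$. It vanishes where $\chi_0^x=0$. By Proposition \ref{prop:ident}, $\tilde w_0^x$ solves the equation with velocity $\tq$ as well as with $\tq_0^x$. Thus
\begin{equation}\label{eq:drift}
\iint\tilde w_0^x\,(\tq-\tq_0^x)\cdot\nabla\phi=0\qquad\text{for all }\phi\in C_c^1((0,T)\times Y).
\end{equation}
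The functions $w_0^x$ span a dense subspace of $L^2((0,T)\times\Ys)$. Indeed, let $G$ be orthogonal to all of them, and let $z$ solve the periodic adjoint problem with source $G$ and $z(T)=0$. Duality, as in the proof of Proposition \ref{prop:stab}, gives $\iint J_0^x\,(h\circ S_0^x)\,z=0$ for all $h$. Hence $z=0$ and $G=0$.

Therefore \eqref{eq:drift} holds with any $\psi\in C_c((0,T)\times Y)$ in place of $\tilde w_0^x$. Choosing $\phi=y_i$ near the support of $\psi$, we find $\tq=\tq_0^x$ on $(0,T)\times Y$. This proves \ref{C3}.
\end{proof}

\begin{example}
Let $\zeta\in C_c^\infty(Y)$ be small in $C^1$ and extended periodically. Suppose that it equals $\eta>0$ near a flat piece of $\Gamma$ with normal $e_n$. Take $S_0=y$.
\begin{enumerate}[label=(\roman*)]
\item For $S_\e=x+\e^2\zeta(x/\e)\sin(t/\e)e_n$, conditions \ref{C1} and \ref{C2} hold. The scaled normal velocity of the wall is $\eta\cos(t/\e)$ on the flat piece, and $\e^{-1}\partial_tS_\e$ has no strong two-scale limit.
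\item For $S_\e=x+\e^2\zeta(x/\e)\sin(x_1/\e^2)e_n$, condition \ref{C1} holds and \ref{C2} fails. In the limit, the area of the flat piece is multiplied by the mean value of $(1+\eta^2\cos^2)^{1/2}$.
\item For $S_\e=x$, the velocity $(-1)^{[x_1/\e]}e_1$ tends to zero weakly in the two-scale sense, but \ref{C3} fails.
\end{enumerate}
\end{example}

\begin{remark}\label{rem:finger}
The uniform bi-Lipschitz bound cannot be omitted. Take a static medium with $D=I$, $\tq_\e=0$, $f=1$, $g(u)=u$ and zero initial values. In the rescaled variables, drill one channel of radius $\e$ and length $\e^{1/4}$ into the solid. This does not affect \ref{C1}--\ref{C3}. The generator $\mathcal L$ of the Robin problem is self-adjoint, and there is $0\leq\phi\leq1$, supported in the channel, with $\langle\mathcal L\phi,\phi\rangle\geq c\e^{-1}\|\phi\|_{L^2}^2$ and $\|\phi\|^2_{L^2}\geq c\e^n$. By positivity and Jensen's inequality, $\langle e^{t\mathcal L}1,1\rangle\geq\langle e^{t\mathcal L}\phi,\phi\rangle\geq c\e^ne^{ct/\e}$. Hence the total mass $\e^n\int_0^T\langle e^{t\mathcal L}1,1\rangle\,dt$ tends to infinity.
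\end{remark}

For a direct comparison with \cite{GNP}, we record a version on the fixed domain, which does not use \ref{A1}.

\begin{corollary}\label{cor:ref}
Let $u_\e^x$ and $u_0^x$ solve Problem P$_T$ on $E\cap B_\e^x$ and $E$, with kinetics depending only on $(t,u)$. Let the coefficients be admissible; assume that they are the unfoldings of $J_\e,A_\e,b_\e,\kappa_\e$ in the first case and periodic in the second. Let $u_\e^0$ be bounded in $L^2(\Omega_\e)$. Suppose that $A_\e\to A_0$ strongly in the two-scale sense and that
\[
(J_\e,b_\e,\kappa_\e,J_\e(0)u_\e^0)\to(J_0,b_0,\kappa_0,J_0(0)u^0)\quad\text{cellwise}.
\]
Then $\te u_\e\to u_0$ in $L^p(\Omega,L^2((0,T),H^\beta(\Ys)))$ for $p<2$ and $\beta<1$. If $u_\e^0\to u^0$ strongly in the two-scale sense, this holds for $p=2$, and also in $L^2(\Omega,C([0,T],L^2(\Ys)))$.
\end{corollary}
\begin{proof}
Define $N_\e$ with $u_\e^0$. By Remark \ref{rem:ae} and Proposition \ref{prop:compact}, each term in \eqref{eq:ref} is a product of a weakly and a strongly convergent factor. Hence every limit $u$ equals $u_0^x$. We conclude as in Step 2 above.
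\end{proof}

The hypotheses of \cite{GNP} imply those of Corollary \ref{cor:ref}. Indeed, admissibility follows from Lemma \ref{lem:jac}. Weak two-scale convergence together with the shift estimates gives cellwise convergence, by the Kolmogorov--Riesz theorem in $x$. The bound for $\e\nabla J_\e$ and Lemma \ref{lem:jac} make $J_\e^x$ equicontinuous, so that it also converges at $t=0$ and on $\Gamma$. We note that the transformed problem in \cite{GNP} carries the surface weight $J_\e$, whereas the change of variables gives $\kappa_\e=J_\e|\nabla S_\e^{-T}\nu|$. The corollary covers both weights.

\subsection{Optimal error estimates}

From now on, $f$ and $g$ depend only on $(t,u)$, as in \cite{GNP}. We measure the error on the fixed cell by
\[
e_\e(x):=\|u_\e^x-u_0^x\|_{\cE}.
\]
The data seen from the point $x$ are $d_\e(x):=(\nabla S_\e^x,\partial_tS_\e^x,q_\e^x,u_\e^x(0))$, restricted to $\Ys$, and $d_0(x)$ is defined in the same way. We use the norm
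\[
\|(G,v,q,w)\|_{\cD}:=\|G\|_{L^\infty((0,T)\times\Ys)}+\|(v,q)\|_{L^3((0,T),L^\infty(\Ys))}+\|w\|_{L^2(\Ys)}.
\]
We call Problem P$_M$ \emph{compatible} if, for every point $\bar x$ of a closed face of $\Omega$ with inner normal $\pm e_i$, the restriction of $u_0^{\bar x}$ is a solution on $E\cap\{\pm y_i>0\}$. This is the weak form of the statement that the cell flux $(A_0\nabla_yu_0-b_0u_0)\cdot e_i$ vanishes on $\{y_i=0\}$.

\begin{theorem}\label{thm:rate}
Assume \ref{A1}--\ref{A4}, and let $1\leq p<\infty$.
\begin{enumerate}[label=(\alph*)]
\item For almost every $x\in\Omega$, with $L(x)=\|u^0(x,\cdot)\|_{L^2(\Ys)}$,
\[
e_\e(x)\leq C(1+L(x))\Big(\sum_{k:\,x+\e k\in\Omega}e^{-c|k|^2}\|d_\e(x+\e k)-d_0(x)\|_{\cD}+e^{-c\dist(x,\partial\Omega)^2/\e^2}\Big).
\]
\item If $d_0\in C^{0,s}(\overline\Omega,\cD)$ with $0<s\leq1$, then
\[
\|e_\e\|_{L^p(\Omega)}\leq C\big(\|d_\e-d_0\|_{L^p(\Omega,\cD)}+\e^s+\e^{1/p}\big).
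\]
Outside a boundary layer of width $C\e|\log\e|^{1/2}$, the term $\e^{1/p}$ can be omitted, and $p=\infty$ is allowed.
\item Let $d_0\in C^{0,1}(\overline\Omega,\cD)$ and $\|d_\e-d_0\|_{L^\infty(\Omega,\cD)}\leq C\e$. If Problem P$_M$ is compatible, then $\|e_\e\|_{L^p(\Omega)}\leq C\e$. Otherwise, for small $\e$,
\[
c\,\e^{1/p}\leq\|\te u_\e-u_0\|_{L^p(\Omega,L^2((0,T)\times\Ys))}\leq\|e_\e\|_{L^p(\Omega)}\leq C\e^{1/p}.
\]
\end{enumerate}
In (b) and (c), the constants may depend on $p$ and $d_0$.
\end{theorem}

\begin{proof}
(a) Let $u'$ be the solution on $E\cap B_\e^x$ with the periodic data of $u_0^x$. By \eqref{eq:local}, the last term in (a) bounds $\|u'-u_0^x\|_{\cE}$. To $u_\e^x-u'$ we apply Proposition \ref{prop:stab}. Under \ref{A1} and \ref{A2}, the coefficients \eqref{eq:coeff} are Lipschitz functions of $(\nabla S,\partial_tS,q)$. Likewise, $\kappa$ is a Lipschitz function of the tangential gradient, and the tangential gradient of a difference $S-S'$ is bounded by $C\|\nabla(S-S')\|_{L^\infty}$ on each cell. Together with Lemma \ref{lem:jac}, this gives $\delta_k\leq C\|d_\e(x+\e k)-d_0(x)\|_{\cD}$, and (a) follows.

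The same argument for two sets of periodic data, on the boxes $(-R,R)^n$ with $R\to\infty$, gives
\begin{equation}\label{eq:cont}
\|u_0^x-u_0^{x'}\|_{\cE}\leq C(1+L(x))\,\|d_0(x)-d_0(x')\|_{\cD}.
\end{equation}

(b) Insert $\|d_\e(x+\e k)-d_0(x)\|_{\cD}\leq\|(d_\e-d_0)(x+\e k)\|_{\cD}+C|\e k|^s$ into (a) and take norms. The Gaussian boundary term has $L^p$-norm at most $C\e^{1/p}$, and it is at most $\e$ outside the layer.

(c) Assume compatibility. We first observe that a function which is a solution on $E\cap H$ for several coordinate half-spaces $H$ is also a solution on their intersection. Indeed, the edges of the intersection have codimension two and hence zero $H^1$-capacity. So it suffices to use test functions vanishing near the edges, and a partition of unity reduces the claim to one face.

Let $R=\lceil|\log\e|\rceil$ and $\dist(x,\partial\Omega)\leq R\e$. Consider the faces of $\Omega$ within distance $(R+1)\e$ of $x$. For small $\e$ they have a common point $\bar x$ with $|x-\bar x|\leq CR\e$. Let $B\supset B_\e^x$ be the box bounded only by these rescaled faces. It coincides with $B_\e^x$ in $(-R,R)^n$. By periodicity and the observation above, $u_0^{\bar x}$ is a solution on $E\cap B$. The proof of (a), with the data $d_0(\bar x)$, and \eqref{eq:cont} now give
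\[
e_\e(x)\leq C(R\e+e^{-cR^2})\leq CR\e.
\]
The layer of these points contributes $C(R\e)^{1+1/p}\leq C\e$ to the $L^p$-norm. Outside it we use (b).

Now assume that compatibility fails. The upper bound is (b). Without loss of generality, there are a point $\bar x$ on the face with inner normal $e_i$ and a test function $\phi$ on $E\cap\{y_i>0\}$ for which $u_0^{\bar x}$ violates \eqref{eq:ref}. By \eqref{eq:cont}, we may take $\bar x$ in the relative interior of the face. Let $I$ index the finitely many cells of $E\cap\{y_i>0\}$ that meet the support of $\phi$. We claim that there is $c_1>0$ with
\begin{equation}\label{eq:lower}
\sum_{k\in I}\|u_\e^x-u_0^{\bar x}\|_{L^2((0,T)\times\Ys_k)}\geq c_1
\end{equation}
whenever $\e<c_1$, $|x-\bar x|<c_1$, and $x_\e$ lies on this face.

If not, there is a sequence $\e\to0$, $x\to\bar x$ along which the sum tends to zero. By \eqref{eq:apriori} and \eqref{eq:trace}, on these cells the gradients converge weakly and the traces strongly. The data converge to $d_0(\bar x)$. Since $\phi$ is a test function on $E\cap B_\e^x$, we can pass to the limit in \eqref{eq:ref}, and this contradicts the choice of $\phi$.

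By \eqref{eq:cont} and \eqref{eq:lower}, in a smaller fixed neighbourhood of $\bar x$ these points $x$ satisfy
\[
\sum_{k\in I}\|u_\e^{x+\e k}-u_0^{x+\e k}\|_{L^2((0,T)\times\Ys)}\geq c_1/2
\]
for small $\e$. They form a set of measure at least $c\e$, and the lower bound follows.
\end{proof}

\begin{example}
Both orders in (c) are attained for every reference geometry $E$. Take $S_\e=x$, $D=I$ and $\tq_\e=0$, $f=g=0$. Since $E$ is connected, $H^1_\per(\Ys)$ is a proper closed subspace of $H^1(\Ys)$. So some Neumann eigenfunction $\psi$ of $\Ys$ does not belong to it. Let $u_\e^0=\psi(x/\e)$, with $\psi$ extended periodically. If Problem P$_M$ were compatible, then $u_0$ would be a solution on $\Ys$, by the observation in the proof above. This would give $u_0=e^{-\lambda t}\psi\notin H^1_\per(\Ys)$, which is impossible. So the $L^2$-error has exact order $\sqrt\e$.

For $u_\e^0=x_1$, the problem is compatible and $u_0=x_1$. The error is at least $c\e$, because $\te u_\e$ is piecewise constant in $x$.
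\end{example}

\subsection{Evolution driven by the solution}\label{sec:free}

Since the error is linear in the defect of the deformation, the latter may depend on the solution. Let $X$ be the Banach space of Lipschitz maps $r:\overline Y\to\R^n$ vanishing on $\partial Y$, and let $\mathcal V:X\times L^2(\Gamma)\to X$ be bounded and Lipschitz. We couple Problem P, in every cell, to
\[
S_\e^x(t,y)=y+r_\e^x(t)(y)\quad(y\in\overline Y),\qquad\partial_tr_\e^x=\mathcal V(r_\e^x,u_\e^x|_\Gamma).
\]
The velocity is either $q_\e^x=0$ or $q_\e^x=\partial_tr_\e^x$. The initial values are $r_\e^x(0)=r^0(x_\e)$ and $u_\e^x(0)=u^0(x_\e,\cdot)$ on $\Ys$, with Lipschitz maps $r^0:\overline\Omega\to X$ and $u^0:\overline\Omega\to L^2(\Ys)$. Problem P$_M$ is coupled in the same way to $r_0^x$, with initial values $r^0(x)$ and $u^0(x,\cdot)$.

To exclude clogging, we assume that $y+r(y)$ is $\Lambda$-bi-Lipschitz on $\overline Y$ whenever $\|r-r^0(x)\|_X\leq T\sup\|\mathcal V\|_X$ for some $x$. These maps are orientation-preserving homeomorphisms of $\overline Y$. They glue to deformations satisfying \ref{A1}, possibly with a larger $\Lambda$, whatever function is inserted into $\mathcal V$. Examples are grains whose radius changes with a bounded mean surface reaction rate, and changes of shape driven by a smoothed reaction rate.

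\begin{theorem}\label{thm:free}
Both coupled problems have unique solutions on $[0,T]$, and for $1\leq p<\infty$,
\[
\|e_\e\|_{L^p(\Omega)}+\|r_\e-r_0\|_{L^p(\Omega,C([0,T],X))}\leq C\e^{1/p}.
\]
\end{theorem}
\begin{proof}
We work on an interval $(0,\tau)$. By \eqref{eq:trace}, the norm of $\cE$ controls the trace in $L^4((0,\tau),L^2(\Gamma))$. If $r,r'$ solve the shape equation with given functions $v,v'$ in place of $u$, then the inequalities of Gronwall and H\"older give
\begin{equation}\label{eq:ode}
\|r-r'\|_{C([0,\tau],X)}+\|\partial_t(r-r')\|_{L^3((0,\tau),X)}\leq C\big(\|r(0)-r'(0)\|_X+\tau^{1/12}\|v-v'\|_{\cE}\big).
\end{equation}
The left-hand side controls the first three components of the $\cD$-norm. By \eqref{eq:apriori}, the concentrations are bounded in each $\cE_k$ up to time $T$, independently of $v$. So Proposition \ref{prop:stab} and \eqref{eq:ode} show that $v\mapsto r\mapsto u$ is a contraction in the norm $\max_k\|\cdot\|_{\cE_k}$, for a small $\tau$ independent of $\e$. In the periodic case we use the estimate \eqref{eq:cont} instead. This proves existence and uniqueness on $(0,\tau)$.

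Combining \eqref{eq:cont} with \eqref{eq:ode} and absorbing the term with $\tau^{1/12}$, we see that $u_0^x$, $r_0^x$ and $d_0(x)$ are Lipschitz in $x$. Theorem \ref{thm:rate}(b) and \eqref{eq:ode} then give
\[
\|e_\e\|_{L^p(\Omega)}\leq C\big(\delta_\e+\e^{1/p}+\tau^{1/12}\|e_\e\|_{L^p(\Omega)}\big),
\]
where $\delta_\e\leq C\e$ is the $L^p(\Omega,X\times L^2(\Ys))$-distance of the initial values. For small $\tau$ the last term is absorbed, and \eqref{eq:ode} bounds $r_\e-r_0$. At time $\tau$ the distance of the states is at most $C\e^{1/p}$. Repeating the argument finitely many times covers $[0,T]$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For uniformly bi-Lipschitz evolutions, the two-scale model of \cite{GNP} is valid exactly when the pore space, the total wall area and the velocity converge in the sense of \ref{C1}--\ref{C3}. When these conditions fail, roughness of the walls enters through a factor $\rho\geq1$ in the surface reaction, and variations from cell to cell lead to a stationary problem in the whole space. For data that are Lipschitz in the macro-variable, the error is of order $\e$ away from a Gaussian boundary layer. This layer makes the global $L^2$-error exactly of order $\sqrt\e$, unless the cell flux is compatible with the outer boundary condition.

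Two situations are not covered. The first is clogging or a change of topology, where Remark \ref{rem:finger} shows that some further hypothesis is needed. The second is a free boundary whose velocity depends pointwise on the concentration, since the law $\mathcal V$ in Theorem \ref{thm:free} has to produce Lipschitz displacements from $L^2$-traces.

\end{document}
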